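\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Star}{Star}

\begin{document}

\title[Pyramids, triforces, and vanishing local $h$-polynomials]{Pyramids, triforces, and vanishing local $h$-polynomials in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stanley asked which triangulations of a simplex have local $h$-polynomial zero. We answer this in every dimension for geometric triangulations with no odd block, a class that includes all those coming from smooth toric modifications of affine space: the local $h$-polynomial vanishes exactly when every interior face is a $U$-pyramid. For arbitrary geometric triangulations, the condition is sufficient, and it can fail to be necessary only at an odd block. We also classify the higher dimensional analogues of the central triangle of the triforce, and prove that vanishing is coNP-complete for iterated stellar subdivisions.
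\end{abstract}

\maketitle

\section{Introduction}

Fix a triangulation $\Gamma$ of the simplex $\Delta\subset\R^d$ spanned by the standard basis vectors $e_i$, for $i$ in $V=\{1,\ldots,d\}$. Throughout, triangulations are geometric. Write $\Gamma_U$ for the restriction of $\Gamma$ to the face of $\Delta$ indexed by $U\subseteq V$. Stanley's local $h$-polynomial \cite{Stanley92} is the alternating sum of $h$-polynomials
\[
\ell(\Gamma;t)=\ell_0+\ell_1t+\cdots+\ell_dt^d=\sum_{U\subseteq V}(-1)^{d-|U|}h(\Gamma_U;t).
\]
Stanley showed that $\ell_i=\ell_{d-i}\geq 0$, and posed the problem of characterizing the triangulations with $\ell(\Gamma;t)=0$ \cite[Problem~4.13]{Stanley92}.

De Moura, Gunther, Payne, Schuchardt, and Stapledon solved this problem in dimensions 2 and 3 \cite{dMGPSS}, and left the higher dimensions open. Two kinds of facets occur in their answer. Nearly all are pyramids over the boundary of $\Delta$. The exception is the central triangle of the \emph{triforce}, the subdivision of a triangle along the segments joining the midpoints of its sides.

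\begin{center}
\begin{tikzpicture}[scale=1.1]
\fill[black!15] (1,0) -- (1.5,0.85) -- (0.5,0.85) -- cycle;
\draw (0,0) node[left] {$e_1$} -- (2,0) node[right] {$e_2$} -- (1,1.7) node[above] {$e_3$} -- cycle;
\draw (1,0) node[below] {$v_1$} -- (1.5,0.85) node[right] {$v_2$} -- (0.5,0.85) node[left] {$v_3$} -- cycle;
\end{tikzpicture}
\end{center}

We show that a dichotomy of this kind holds in every dimension, and that on the pyramid side it gives an exact criterion for vanishing.

Say that a vertex of $\Gamma$ \emph{covers} $i\in V$ if its $i$th coordinate is positive. A face $H$ is \emph{interior} if its vertices cover all of $V$. In that case, the \emph{base directions} of a vertex $v\in H$ are the elements of $V$ covered by $v$ and by no other vertex of $H$. Following Larson, Payne, and Stapledon \cite{LPS23}, we call $H$ a \emph{$U$-pyramid} if one of its vertices has exactly one base direction.

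To describe the triforce side, number the vertices $v_1,\ldots,v_d$ of a facet $T$ so that $v_i$ covers $i$. Let $D(T)$ be the digraph on $V$ with an arc $i\to j$ whenever $v_i$ covers $j\neq i$. An \emph{odd block} is a strongly connected component of some $D(T)$ that has more than one vertex and no directed cycle of even length. The central triangle of the triforce gives the smallest one, a directed $3$-cycle.

\begin{theorem}\label{thm:main}
If every interior face of $\Gamma$ is a $U$-pyramid, then $\ell(\Gamma;t)=0$. If $\Gamma$ has no odd block, then the converse holds.
\end{theorem}

\noindent The criterion examines one face at a time, and uses only which coordinates of its vertices are zero. We prove it more generally for relative local $h$-polynomials; see Theorem~\ref{thm:relative}.

Call $\Gamma$ \emph{smooth} if the cone over each facet is generated by a basis of $\Z^d$. Smooth triangulations correspond to proper birational toric morphisms $X\to\mathbb{A}^d$ with $X$ nonsingular, and they have no odd blocks. This settles Stanley's problem for them, with no projectivity assumption.

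\begin{corollary}\label{cor:smooth}
A smooth triangulation has vanishing local $h$-polynomial if and only if all of its interior faces are $U$-pyramids.
\end{corollary}

For a general triangulation, we can say where the odd blocks must be.

\begin{theorem}\label{thm:block}
Suppose $\ell(\Gamma;t)=0$, and let $H$ be maximal among the interior faces that are not $U$-pyramids. Then there is an odd block $S\subseteq V$ whose vertices $v_i$, for $i\in S$, are exactly the vertices of $H$ that cover an element of $S$. In particular, each facet of $\Gamma$ is a pyramid or the join of an odd block $S$ with a facet of $\Gamma_{V\smallsetminus S}$.
\end{theorem}

In dimensions 2 and 3, vanishing forces all facets but at most one to be pyramids \cite[Remark~3.7]{dMGPSS}. Joins with the triforce show that this fails in dimension 4 \cite[Section~5]{dMGPSS}. The statement survives if pyramids are replaced by joins. Say that a facet is \emph{indecomposable} if it contains no facet of $\Gamma_U$ with $\varnothing\neq U\neq V$. A full dimensional simplex $T\subseteq\Delta$, with $d\geq 2$, is a \emph{generalized triforce} if $D(T)$ is strongly connected and each of its strongly connected subdigraphs has an odd number of vertices.

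\begin{theorem}\label{thm:triforce}
Suppose $d\geq 2$ and $\ell(\Gamma;t)=0$. Then $\Gamma$ has at most one indecomposable facet, and any such facet is a generalized triforce. Conversely, each generalized triforce is a facet of a regular triangulation with vanishing local $h$-polynomial.
\end{theorem}

\noindent In particular, there is no indecomposable facet when $\Delta$ has odd dimension.

Our last result shows that the search for a face that is not a $U$-pyramid cannot be replaced by an efficient test, unless $\mathrm{P}=\mathrm{NP}$.

\begin{theorem}\label{thm:conp}
Given a simplex and a sequence of stellar subdivisions, it is coNP-complete to decide whether the resulting triangulation has vanishing local $h$-polynomial.
\end{theorem}

Much of the interest in Stanley's problem comes from algebraic geometry. The coefficients $\ell_i$ count the summands supported at the origin in the decomposition theorem for $X\to\mathbb{A}^d$ \cite{Stanley92,KS16,dCMM}. So Corollary~\ref{cor:smooth}, applied to each cone of the target, determines the supports of every proper birational toric morphism between nonsingular toric varieties. Relative local $h$-polynomials also control eigenvalues of monodromy of Newton nondegenerate singularities \cite{Stapledon17,LPS22}.

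The closest earlier results in arbitrary dimension are necessary conditions, due to Larson, Payne, and Stapledon. They show that vanishing forces an interior face to be a $U$-pyramid provided that it has an \emph{interior partition}, subject either to a condition on carriers \cite[Theorem~4.1.3]{LPS22} or to one part having at most two vertices \cite{LPS23}. We use their notion of interior partition and, like \cite{LPS22}, detect nonvanishing by an intersection number on a fan. The new points in Theorem~\ref{thm:main} are the sufficiency of the $U$-pyramid condition, and the passage to a maximal face that violates it. On such a face the intersection number can be computed with no side conditions, and odd blocks are the only obstruction to an interior partition. For the parallel vanishing problems for local $h^*$-polynomials and Newton numbers, see \cite{BKN,Selyanin}.

We do not solve Stanley's problem in full. Our criteria cover all triangulations in dimensions at most 4 (Corollary~\ref{cor:dim4}), but in higher dimensions they leave some triangulations with odd blocks undecided.

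\section{Preliminaries}

We identify a face of $\Gamma$ with its set of vertices. Let $a_{iv}$ be the $i$th coordinate of the vertex $v$. The \emph{carrier} $\sigma(G)\subseteq V$ of a face $G$ is the set of elements covered by its vertices. General references are \cite{Athanasiadis16,Stanley96}.

\subsection{Piecewise polynomials}
Let $W$ be a real vector space of dimension $n$ with a volume form. A \emph{piecewise polynomial} on $W$ is a continuous function $f$ that agrees with a polynomial $f_C$ on each maximal cone $C$ of some complete simplicial fan. Choose generators for $C$, let $\det C$ be their determinant, and let $y_{C,1},\ldots,y_{C,n}$ be the dual basis. Set
\begin{equation}\label{eq:integral}
\int_W f=\sum_C\frac{f_C}{|\det C|\;y_{C,1}\cdots y_{C,n}}.
\end{equation}
This rational function is a polynomial, and is independent of the fan \cite[Section~2]{Brion}. If $f$ is homogeneous of degree $n$ it is a real number, and if $f$ has smaller degree it is zero. Hence, in degree $n$, the integral vanishes on the product of a linear function with a piecewise polynomial. If $f$ equals $y_{C,1}\cdots y_{C,n}$ on one cone $C$ and is zero elsewhere, then $\int_W f>0$.

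For a linear function $z$, put $z^+=\max(z,0)$.

\begin{lemma}\label{lem:cut}
Let $z_1,\ldots,z_r$ be independent linear functions on $W$, with common kernel $\Lambda$. There is a constant $c>0$ such that
\[
\int_W f\,z_1^+\cdots z_r^+=c\int_\Lambda f|_\Lambda
\]
for all piecewise polynomials $f$ that are homogeneous of degree $n-r$.
\end{lemma}

\begin{proof}
By induction, it is enough to treat one function $z$. Choose the fan so that $\Lambda$ is a union of cones, and evaluate \eqref{eq:integral} for $fz^+$ at a point that tends to a general point of $\Lambda$. Only cones in $\{z\geq0\}$ contribute. If such a cone has no facet in $\Lambda$, then its denominator has a nonzero limit and its term tends to zero. If it has a facet $C'$ in $\Lambda$, scale the remaining generator so that $z$ takes the value $1$ there. Then $z$ is a member of the dual basis and cancels, and the term tends to the term of $C'$ in $\int_\Lambda f|_\Lambda$, for the volume form on $\Lambda$ induced by $z$.
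\end{proof}

We view the face ring $\R[\Gamma]$ as a ring of functions on the orthant $\R^d_{\geq0}$. The variable $x_v$ is linear on the cone over each face, equals $1$ at $v$, and vanishes at the other vertices. The coordinate functions are then
\[
\theta_i=\sum_v a_{iv}x_v .
\]
Write $x^G=\prod_{v\in G}x_v$. If $G$ is interior, then $x^G$ vanishes on the boundary of the orthant. We extend it by zero, along with all of its multiples, to a piecewise polynomial on $\R^d$. An integral with no subscript is over $\R^d$.

\subsection{The local face module}
Let $E$ be a face of $\Gamma$, possibly empty. The relative local $h$-polynomial is
\[
\ell(\Gamma,E;t)=\sum_{U\supseteq\sigma(E)}(-1)^{d-|U|}h(\lk_{\Gamma_U}(E);t).
\]
Let $R_E$ be the face ring of the closed star $\Star(E)$, and let $\overline R_E=R_E/(\theta_1,\ldots,\theta_d)$. The \emph{local face module} $L(\Gamma,E)$ is the ideal in $\overline R_E$ generated by the monomials $x^{G\smallsetminus E}$, where $G$ ranges over interior faces that contain $E$.

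By theorems of Stanley and Athanasiadis \cite{Stanley92,Athanasiadis12}, the Hilbert series of $L(\Gamma,E)$ is $\ell(\Gamma,E;t)$. This is usually stated for a special system of parameters on the link of $E$, as in \cite{LPS23}. To compare the two, use $|E|$ linear combinations of the $\theta_i$ to eliminate the variables $x_v$ with $v\in E$. The combinations that vanish on $E$ include the $\theta_i$ with $i\notin\sigma(E)$, so they give a special system of parameters on the link.

The following is a standard consequence of duality; compare \cite{LS25}.

\begin{lemma}\label{lem:dual}
Let $f\in\R[\Gamma]$ be homogeneous of degree $k$.
\begin{enumerate}
\item If $f=0$ in $\overline R_E$, then $\int fg=0$ for each piecewise polynomial $g$, homogeneous of degree $d-k$, that vanishes outside the cone over $\Star(E)$.
\item If $\int fg=0$ for each monomial $g$ of degree $d-k$ whose support is an interior face containing $E$, then $f=0$ in $\overline R_E$.
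\end{enumerate}
\end{lemma}

\begin{proof}
In (1), we have $f=\sum\theta_if_i$ on the cone over $\Star(E)$. So $fg=\sum\theta_i(f_ig)$, and each summand has integral zero.

For (2), note that $\Star(E)$ is a ball, whose interior faces are the interior faces of $\Gamma$ that contain $E$. The monomials supported on these faces span the canonical module $\omega$ of the Cohen--Macaulay ring $R_E$ \cite[Theorem~II.7.3]{Stanley96}. Therefore $\overline\omega=\omega/(\theta_1,\ldots,\theta_d)\omega$ is the graded dual of $\overline R_E$. That is, $\overline\omega_d$ has dimension one and multiplication $(\overline R_E)_k\times\overline\omega_{d-k}\to\overline\omega_d$ is a perfect pairing. The integral is a linear function on $\overline\omega_d$, and is positive on $x^T$ for a facet $T\supseteq E$. So it is an isomorphism, and (2) follows.
\end{proof}

\subsection{Blocks}
Let $T$ be a facet, and let $M_T=(a_{iv})$ be the matrix whose columns are its vertices. Since $\det M_T\neq0$, the vertices can be numbered so that $v_i$ covers $i$. No arc of $D(T)$ leaves a subset $U\subseteq V$ if and only if $T$ contains a facet of $\Gamma_U$. It follows that the strongly connected components $S$ of $D(T)$, and the sets $\{v_i:i\in S\}$, are independent of the numbering. It also follows that $T$ is indecomposable if and only if $D(T)$ is strongly connected.

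The components put $M_T$ in block triangular form, its Dulmage--Mendelsohn decomposition \cite{BR}. The nonzero terms in the determinant of a diagonal block correspond to collections of disjoint directed cycles. So a component with more than one vertex is an odd block exactly when all of these terms have the same sign, a condition that again does not depend on the numbering. These are the matrices of P\'olya's permanent problem. They have been classified, and can be recognized in polynomial time \cite{RST,McCuaig}.

A facet $F$ of $\Gamma_U$ has a digraph $D(F)$ on $U$ in the same way. Its components are components of $D(T)$ for any facet $T\supseteq F$ of $\Gamma$.

\begin{lemma}\label{lem:smooth}
A smooth triangulation has no odd block.
\end{lemma}

\begin{proof}
Scale the columns of $M_T$ to a basis of $\Z^d$. Then each diagonal block has determinant $\pm1$. The determinant of an odd block would be a sum of at least two nonzero integers of the same sign.
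\end{proof}

\begin{remark}
The same argument excludes odd blocks when the $0$--$1$ matrix recording which vertices cover which elements of $V$ is totally unimodular. For example, this holds if any two carriers of vertices are nested or disjoint, or if all carriers of vertices are intervals in $\{1,\ldots,d\}$.
\end{remark}

\section{Blunt faces}

In this section we fix a face $E$ and prove the relative forms of Theorems~\ref{thm:main} and~\ref{thm:block}.

\begin{definition}
Let $H$ be an interior face containing $E$. An \emph{apex} of $H$ is a vertex of $H\smallsetminus E$ that has a base direction. We say that $H$ is \emph{blunt} if each apex has at least two base directions.
\end{definition}

\noindent A face with no apex is blunt. When $E$ is empty, the blunt faces are the interior faces that are not $U$-pyramids.

\begin{theorem}\label{thm:relative}
If $\Gamma$ has no blunt face, then $\ell(\Gamma,E;t)=0$. Conversely, suppose $\ell(\Gamma,E;t)=0$ and $H$ is a maximal blunt face. Then there is an odd block $S$, disjoint from $\sigma(E)$, whose vertices are exactly the vertices of $H$ that cover an element of $S$.
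\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:block} are the case $E=\varnothing$, and Corollary~\ref{cor:smooth} then follows from Lemma~\ref{lem:smooth}. We start with the vanishing statement, for one generator at a time.

\begin{proposition}\label{prop:vanish}
Let $G\supseteq E$ be an interior face that is not contained in any blunt face. Then $x^{G\smallsetminus E}=0$ in $L(\Gamma,E)$.
\end{proposition}

\begin{proof}
Call a monomial $m$ of degree $d$ \emph{doubly covering} if its support contains $G$ and each $i\notin\sigma(E)$ is covered by at least two of its factors, counted with multiplicity. The product of $x^{G\smallsetminus E}$ with a monomial $g$ as in Lemma~\ref{lem:dual}(2) is doubly covering. So it suffices to show that $\int m=0$ for all such $m$.

We use descending induction on the size of the support $H$ of $m$. If $H$ is not a face then $m=0$. Otherwise $H$ is not blunt, so some apex $v$ has exactly one base direction $i$. Since $v$ is the only vertex of $H$ that covers $i$, we have $i\notin\sigma(E)$, and $x_v^2$ divides $m$. Thus $m'=m/x_v$ still has interior support, and
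\[
0=\int\theta_im'=a_{iv}\int m+\sum_{w\notin H}a_{iw}\int x_wm' .
\]
Suppose $w\notin H$ and $a_{iw}\neq0$. Then $i$ is covered by both $v$ and $w$. Any other element covered by $v$ is not a base direction of $v$, so it is covered by a second vertex of $H$. Hence $x_wm'$ is doubly covering. Its support is larger than $H$, so its integral is zero by induction. As $a_{iv}>0$, we get $\int m=0$.
\end{proof}

For the rest of the section, let $H$ be a maximal blunt face. Let $A$ be its set of apexes, and let $B(v)$ be the set of base directions of $v\in A$. These sets are disjoint. Choose distinct elements $b(v)$ and $b'(v)$ in each $B(v)$. For $i\in B(v)$, define
\[
u_i=\frac{\theta_i}{a_{iv}},\qquad z_i=u_i-u_{b(v)},\qquad r_i=u_i-x_v=\sum_{w\notin H}\frac{a_{iw}}{a_{iv}}x_w .
\]
The functions $u_i$ and $z_i$ are linear, each $r_i$ is nonnegative on the orthant, and $z_i=r_i-r_{b(v)}$ there. The $z_i$ with $v\in A$ and $i\in B(v)\smallsetminus\{b(v)\}$ are independent. Let $\Lambda\subseteq\R^d$ be their common kernel.

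Maximality will be used through the following observation.

\begin{lemma}\label{lem:maximal}
Let $q$ be a point with $x^H(q)\neq0$. Suppose that, for each $v\in A$, the numbers $r_i(q)$ with $i\in B(v)$ are all zero or all positive. Then $q$ lies in the cone over $H$, and all of these numbers are zero.
\end{lemma}

\begin{proof}
The point $q$ is in the relative interior of the cone over a face $H'\supseteq H$. Since $H$ is interior, every apex of $H'$ is in $A$. The base directions of $v\in A$ in $H'$ are the $i\in B(v)$ with $r_i(q)=0$. So $v$ keeps all of its base directions or none. Thus $H'$ is blunt, and $H'=H$.
\end{proof}

\begin{corollary}\label{cor:span}
The face $H$ spans $\Lambda$, and $x^H|_\Lambda$ vanishes outside the cone over $H$. The face $F=H\smallsetminus A$ is a facet of $\Gamma_N$, where $N=V\smallsetminus\bigcup_{v\in A}B(v)$.
\end{corollary}

\begin{proof}
Each $r_i$ vanishes on $H$, so $H\subset\Lambda$. By Lemma~\ref{lem:maximal}, the nonempty open subset of $\Lambda$ where $x^H\neq0$ lies in the cone over $H$. This proves the first sentence. Comparing dimensions gives $|H|=d-\sum_{v\in A}(|B(v)|-1)$, that is, $|F|=|N|$. Finally, $\sigma(F)\subseteq N$ by the definition of base directions.
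\end{proof}

Let $Z$ be the product of the functions $z_i^+$, over all $v\in A$ and all $i\in B(v)\smallsetminus\{b(v),b'(v)\}$. By Corollary~\ref{cor:span}, the product $x^Hx^AZ$ has degree $d$.

\begin{proposition}\label{prop:number}
We have $(-1)^{|A|}\int x^Hx^AZ>0$.
\end{proposition}

\begin{proof}
For $v\in A$, put $\varepsilon_v=\min(r_{b(v)},r_{b'(v)})$. On the orthant,
\[
x_v=\min(u_{b(v)},u_{b'(v)})-\varepsilon_v=u_{b'(v)}-z_{b'(v)}^+-\varepsilon_v .
\]
Substitute this in the factor $x^A$ and expand. Terms containing one of the linear functions $u_{b'(v)}$ have integral zero, and we are left with
\[
(-1)^{|A|}\int x^Hx^AZ=\sum_{K\subseteq A}\int x^H\prod_{v\in K}\varepsilon_v\cdot Z\prod_{v\in A\smallsetminus K}z_{b'(v)}^+ .
\]
Let $\Lambda_K$ be the common kernel of the functions $z_i$ that appear in the summand for $K$. By Lemma~\ref{lem:cut}, that summand is a positive multiple of
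\begin{equation}\label{eq:summand}
\int_{\Lambda_K}x^H\prod_{v\in K}\varepsilon_v .
\end{equation}

Suppose the integrand is nonzero at a point $q\in\Lambda_K$. For $v\in A\smallsetminus K$, the numbers $r_i(q)$ with $i\in B(v)$ are all equal. For $v\in K$, both $r_{b(v)}(q)$ and $r_{b'(v)}(q)$ are positive, and the remaining $r_i(q)$ with $i\in B(v)$ equal $r_{b(v)}(q)$. So Lemma~\ref{lem:maximal} applies, and it shows that $K$ is empty. For $K=\varnothing$ we have $\Lambda_K=\Lambda$, and \eqref{eq:summand} is positive by Corollary~\ref{cor:span}.
\end{proof}

To apply Lemma~\ref{lem:dual}, we must split $x^Hx^A$ into two factors, each of which covers $V\smallsetminus\sigma(E)$. This is a $2$-coloring problem for a hypergraph. The coloring below is the one behind Seymour's description of square hypergraphs that are minimally not $2$-colorable \cite{Seymour}.

\begin{proof}[Proof of Theorem~\ref{thm:relative}]
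If there is no blunt face, then $L(\Gamma,E)=0$ by Proposition~\ref{prop:vanish}.

Now suppose $\ell(\Gamma,E;t)=0$, and let $H$, $A$, $F$, and $N$ be as above. Number the vertices of $F$ as $v_i$, for $i\in N$, so that $v_i$ covers $i$. Put
\[
J=V\smallsetminus\sigma(A\cup E)\subseteq N.
\]
Each $j\in J$ is covered by at least two vertices of $F$, since otherwise $v_j$ would be an apex. So some arc of $D(F)$ ends at $j$. Call a strongly connected component of $D(F)$ a \emph{source} if no arc enters it. A source contained in $J$ has more than one vertex. If it has no even directed cycle, then it is the odd block that we seek. We therefore assume that each source contained in $J$ has an even directed cycle, and look for a contradiction.

In each source contained in $J$, pick an even cycle and color it alternately with two colors. In each of the other sources, pick an element outside $J$ and color it arbitrarily. Every element of $N$ can be reached from a colored one. So we can color the remaining elements one by one, giving each the color opposite to that of an in-neighbor that is already colored. In the end, each $j\in J$ has an in-neighbor $i$ of the opposite color. Both $v_i$ and $v_j$ cover $j$, and hence neither is in $E$.

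Let $F_1$ and $F_2$ be the color classes in $F\smallsetminus E$. We have shown that $E\cup A\cup F_1$ and $E\cup A\cup F_2$ are both interior. In particular, $f=x^Ax^{F_1}$ is in $L(\Gamma,E)$, which is zero. Also, $g=x^Ex^Ax^{F_2}Z$ is a piecewise polynomial that vanishes outside the cone over $\Star(E)$. Lemma~\ref{lem:dual}(1) gives $\int fg=0$. But $fg=x^Hx^AZ$, so this contradicts Proposition~\ref{prop:number}.
\end{proof}

\section{Generalized triforces}

We turn to Theorem~\ref{thm:triforce}, and take $E=\varnothing$ from now on. The proof has two parts. A computation with \eqref{eq:integral} shows that an indecomposable facet has no small interior faces, and two lemmas on digraphs translate this into the definition of a generalized triforce.

\subsection{Indecomposable facets}

\begin{proposition}\label{prop:small}
Suppose an indecomposable facet $T$ contains an interior face $G$ with $|G|\leq d/2$. Then $\ell(\Gamma;t)\neq0$.
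\end{proposition}

\begin{proof}
Suppose $\ell(\Gamma;t)=0$. Choose $v\in G$, and let $m=(x^G)^2x_v^{d-2|G|}$. Then $\int m=0$, by Lemma~\ref{lem:dual}(1).

For a facet $T'$, put $\delta_{T'}=\det M_{T'}$. For $w\in T'$, let $\delta_{T',w}$ be the same determinant with the column $w$ replaced by a variable point $p\in\R^d$. On the cone over $T'$, Cramer's rule gives $x_w=\delta_{T',w}/\delta_{T'}$. So \eqref{eq:integral} reads
\begin{equation}\label{eq:poles}
\sum_{T'\supseteq G}\pm\frac{\delta_{T',v}^{\,d-2|G|}\prod_{w\in G}\delta_{T',w}^2}{\delta_{T'}\prod_{w\in T'}\delta_{T',w}}=0 .
\end{equation}
Moving each vertex slightly, within the relative interior of the face of $\Delta$ that carries it, gives a triangulation with the same faces, carriers, and signs. Its local $h$-polynomial is still zero. Hence \eqref{eq:poles} holds for all such positions of the vertices. All terms are homogeneous of the same degree in any given column, so we may also rescale the columns. Thus \eqref{eq:poles} is an identity of rational functions in $p$ and in independent variables $a_{iw}$, one for each pair such that $w$ covers $i$.

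Since $D(T)$ is strongly connected, the polynomial $\delta_T$ is irreducible. This is a theorem of Frobenius, with the following short proof. The determinant is linear in each row and column, so a factorization assigns each row and column to one of the factors. Every arc of $D(T)$ lies on a directed cycle, so every variable entry of $M_T$ occurs in $\delta_T$, and its row and column go to the same factor. By connectivity, one factor receives everything.

Now $\delta_T$ involves the coordinates of every vertex of $T$. Each of the other determinants in \eqref{eq:poles} is a nonzero polynomial that omits some vertex of $T$, and so is not divisible by $\delta_T$. Therefore exactly one term of \eqref{eq:poles} has a pole along $\delta_T=0$, which is impossible.
\end{proof}

\subsection{Totally odd digraphs}
Say that a strongly connected digraph is \emph{totally odd} if each of its strongly connected subdigraphs has an odd number of vertices. Odd cycles are examples, as are digraphs obtained by repeatedly attaching an odd cycle at a single vertex. Two directed triangles that share an arc form an odd block that is not totally odd.

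A set $P$ of vertices is \emph{dominating} if each vertex outside $P$ has an in-neighbor in $P$. The face $\{v_i:i\in P\}$ of $T$ is interior exactly when $P$ is dominating in $D(T)$. A strongly connected digraph on $d$ vertices always has a dominating set of size $\lceil d/2\rceil$ \cite{Lee}, and we need to know when the rounding is necessary.

\begin{lemma}\label{lem:dominate}
Let $D$ be a strongly connected digraph on $d$ vertices that is not totally odd. Then $D$ has a dominating set of size at most $d/2$.
\end{lemma}

\begin{proof}
By a \emph{claw}, we mean a vertex, called the center, together with one or more of its out-neighbors. The centers of disjoint claws dominate their union, and make up at most half of it. Given a rooted forest with arcs directed away from the roots, we \emph{prune} it as follows. As long as some vertex has depth at least two, choose a deepest vertex and remove the claw formed by its parent and all children of that parent.

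Let $D_0$ be a strongly connected subdigraph with an even number $n$ of vertices. Prune a spanning forest of $D$ whose roots are the vertices of $D_0$. What remains is $D_0$ and a set $X$ of children of the roots. It suffices to dominate $D_0\cup X$ with at most half of its vertices.

If $X$ is nonempty, choose $s\in D_0$ with a child in $X$. Take a spanning tree of $D_0$ rooted at $s$, attach the elements of $X$ as leaves, and prune. That child of $s$ is never removed, so the remainder is a claw. We have partitioned $D_0\cup X$ into claws.

If $X$ is empty, prune any rooted spanning tree of $D_0$. Either the remainder is a claw, or it is the root alone. In the second case we have removed at most $\lfloor(n-1)/2\rfloor=n/2-1$ claws, and we take their centers together with the root.
\end{proof}

The converse is a special case of the next lemma, which will also give the uniqueness in Theorem~\ref{thm:triforce}. The \emph{closed out-neighborhood} of a vertex consists of the vertex and its out-neighbors.

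\begin{lemma}\label{lem:majority}
Let $P$ and $Q$ be disjoint sets of vertices in a totally odd digraph $D$, with $P$ nonempty. Suppose each closed out-neighborhood that meets $Q$ also meets $P$. Then $|P|>|Q|$.
\end{lemma}

\begin{proof}
We induct on the number of vertices, the case of one vertex being clear. For each vertex $i$, choose an out-neighbor $s(i)$, taking $s(i)\in P$ whenever possible. Let $C$ be a cycle of the map $s$. It has odd length. A vertex of $C\cap Q$ is followed on $C$ by a vertex of $P$. It is also preceded by one: a vertex outside $P$ with an out-neighbor in $Q$ has an out-neighbor in $P$, and $s$ would have chosen the latter.

Contract $C$ to one vertex $c$, discarding loops. The resulting digraph $D'$ is totally odd, because a strongly connected subdigraph through $c$ lifts to one in $D$ with $|C|-1$ more vertices.

Suppose $C$ misses $P$. Then it misses $Q$, and its vertices have no out-neighbors in $P$, hence none in $Q$. So $P$ and $Q$ satisfy the hypothesis in $D'$, and we are done.

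Suppose $C$ meets $P$. Then $s$ maps $C\cap Q$ injectively to $C\cap P$. If this map were onto, then $C$ would alternate between $P$ and $Q$ and have even length. So $|C\cap P|>|C\cap Q|$. The sets $P'=(P\smallsetminus C)\cup\{c\}$ and $Q'=Q\smallsetminus C$ satisfy the hypothesis in $D'$, and $|P|-|Q|\geq|P'|-|Q'|>0$.
\end{proof}

\begin{corollary}\label{cor:characterize}
Let $T\subseteq\Delta$ be a full dimensional simplex with $D(T)$ strongly connected, where $d\geq2$. Then $T$ is a generalized triforce if and only if each of its interior faces has more than $d/2$ vertices.
\end{corollary}

\begin{proof}
One direction is Lemma~\ref{lem:dominate}. For the other, reverse the arcs of $D(T)$ and apply Lemma~\ref{lem:majority} to a dominating set $P$ and its complement.
\end{proof}

\noindent In particular, being a generalized triforce does not depend on how the vertices are numbered.

\begin{proof}[Proof of Theorem~\ref{thm:triforce}]
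If $\ell(\Gamma;t)=0$, then each indecomposable facet is a generalized triforce, by Proposition~\ref{prop:small} and Corollary~\ref{cor:characterize}.

Suppose two distinct facets $T$ and $T'$ are generalized triforces. Their interiors are disjoint, so some nonzero linear function $\sum c_i\theta_i$ is nonnegative on $T$ and nonpositive on $T'$. Let $P=\{i:c_i>0\}$ and $Q=\{i:c_i<0\}$. Both sets are nonempty, since $T$ and $T'$ span $\R^d$. A vertex of $T$ that covers an element of $Q$ must cover an element of $P$. Hence Lemma~\ref{lem:majority}, applied to $D(T)$, gives $|P|>|Q|$. Applied to $D(T')$, it gives $|Q|>|P|$, a contradiction.

Conversely, let $T$ be a generalized triforce. Each of its vertices covers at least two elements of $V$, and so is not a vertex of $\Delta$. Lift the vertices of $T$ to height zero and the vertices of $\Delta$ to general positive heights. The lower convex hull gives a regular triangulation $\Gamma$ with $T$ as a facet. Given an interior face of $\Gamma$, replace each of its vertices of the form $e_i$ by $v_i$. This produces an interior face of $T$ that is no larger. By Corollary~\ref{cor:characterize}, each interior face of $\Gamma$ therefore has more than $d/2$ vertices. So $L(\Gamma,\varnothing)$ is zero in degrees at most $d/2$, and $\ell(\Gamma;t)=0$ by symmetry.
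\end{proof}

\section{Low and high dimensions}

By symmetry, only the generators of degree at most $d/2$ matter for vanishing. Up to dimension 4, this observation removes the hypothesis on odd blocks.

\begin{corollary}\label{cor:dim4}
Suppose that every face containing an interior face with at most $d/2$ vertices is a $U$-pyramid. Then $\ell(\Gamma;t)=0$. The converse holds for $d\leq5$.
\end{corollary}

\begin{proof}
The first statement follows from Proposition~\ref{prop:vanish} and symmetry. For the converse, we may assume $d\geq2$. There are no interior vertices, since $\ell_1=0$, so only $d=4$ and $d=5$ need an argument. Suppose a maximal blunt face $H$ contains an interior edge $\{u,v\}$. Its apexes are among $u$ and $v$. If it has none, then $H$ is a facet, by Corollary~\ref{cor:span}, and is not a pyramid. This contradicts \cite[Proposition~3.8]{dMGPSS}, which says that each facet containing an interior edge is a pyramid when $d\geq4$ and $\ell_1=\ell_2=0$.

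Say $u$ is an apex. Then the other vertices of $H$ lie on faces of $\Delta$ of codimension at least 2. By \cite[Theorem~1.3]{dMGPSS}, no two vertices on faces of codimension at least 2 are joined by a path of interior edges. So $u$ covers all of $V$ except a single element $i$. Since $H$ is blunt, $i$ is not a base direction of $v$, and another vertex $v'\in H$ covers it. Then $v,u,v'$ is such a path, a contradiction.
\end{proof}

We now let the dimension grow, and prove Theorem~\ref{thm:conp}. The input consists of the set $V$ and the list of faces to be subdivided.

\begin{proof}[Proof of Theorem~\ref{thm:conp}]
Place each new vertex on the ray through the sum of the primitive generators of the cone being subdivided. The resulting triangulation $\Gamma$ is smooth. By Corollary~\ref{cor:smooth}, $\ell(\Gamma;t)\neq0$ if and only if $\Gamma$ has a blunt face.

Consider one stellar subdivision, at a face $G$, with new vertex $w$. Given a set $H$ of vertices, put $H'=H$ if $w\notin H$, and $H'=(H\smallsetminus\{w\})\cup G$ otherwise. Then $H$ is a face after the subdivision if and only if $G\not\subseteq H$ and $H'$ was a face before. Iterating this rule recognizes faces in polynomial time. So a blunt face is a certificate of nonvanishing, and the problem is in coNP.

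For hardness, take a Boolean formula in conjunctive normal form. After adding clauses $y\vee\neg y$, we may assume that every literal occurs. Let $V$ consist of the literals, the clauses, and two more elements $0$ and $0'$. Subdivide the faces of $\Delta$ indexed by the following sets, in this order:
\begin{enumerate}
\item the set consisting of $0$, $0'$, and all literals, with new vertex $w_0$;
\item the set $\{y,\neg y\}$, for each variable $y$;
\item for each literal $\lambda$, the set consisting of $\lambda$ and the clauses in which it occurs, with new vertex $w_\lambda$.
\end{enumerate}
No set on this list contains an earlier one, so each is still a face when its turn comes. By the rule above, a set $H$ of vertices is a face of $\Gamma$ if and only if no set $U$ on the list is entirely covered by those vertices of $H$ that are vertices of $\Delta$ or were created at steps later than $U$.

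Given a satisfying assignment, let $H$ consist of $w_0$, the vertices $w_\lambda$ for true literals $\lambda$, and the vertices $e_c$ for all clauses $c$. This is an interior face. The vertex $w_0$ has $0$ and $0'$ among its base directions, and no other vertex has any. So $H$ is blunt.

Conversely, let $H$ be blunt. Each clause $c$ contains a literal $\lambda$ with $w_\lambda\in H$, since otherwise $e_c$ would be a vertex of $H$ with exactly one base direction. Because of the sets in (2), $H$ does not contain both $w_y$ and $w_{\neg y}$. So the literals $\lambda$ with $w_\lambda\in H$ can all be made true, and the formula is satisfiable. Thus $\ell(\Gamma;t)=0$ if and only if the formula is unsatisfiable.
\end{proof}

\noindent The converse in Corollary~\ref{cor:dim4} fails for $d=6$. Join the triforce with a triangle that is subdivided at one interior point $w$. The local $h$-polynomial is zero, since it is multiplicative for joins, but the blunt face $\{v_1,v_2,v_3,w\}$ contains the interior face $\{v_1,v_2,w\}$. What remains of Stanley's problem for geometric triangulations is the case where $d\geq6$ and every maximal blunt face contains an odd block as in Theorem~\ref{thm:block}. We do not know whether vanishing can then still be decided one face at a time.

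\end{document}
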